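\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title{Sliding discommensurations for tilted Frenkel-Kontorova chains:
exact range, uniqueness and attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
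Baesens, MacKay and Qin proved that a tilted Frenkel-Kontorova chain has periodically sliding discommensurations of mean spacing $p/q$ when the tilt $F$ lies strictly between two depinning forces $F_d(p/q+)$ and $F_d(p/q)$, except possibly in a degenerate case. They asked whether the exception can be removed and which states these solutions attract.

We remove the exception and prove a converse. For every $C^2$ energy function with twist, $F_d(p/q+)<F\le F_d(p/q)$ holds if and only if there is an invariant ordered circle made of finitely many equilibria and of discommensurations that slide at a common speed and have exponential leading edges. This circle is unique, and its speed is the right derivative at $p/q$ of the average velocity with respect to mean spacing. Each of its discommensurations attracts, with asymptotic phase, all discommensurations with the same end states, subject to a decay condition if the lower end state is degenerate.

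We also classify the invariant ordered circles whose discommensurations share a speed: there is exactly one for each speed, at exactly one tilt. Finally, the depinning transition is continuous for every $C^3$ energy function, but can be discontinuous for one that is $C^{2,\alpha}$ for all $\alpha<1$.
\end{abstract}

{\noindent\bf Keywords:} Discommensuration, Depinning Transition, Frenkel-Kontorova Chain, Travelling Front, Invariant Ordered Circle.

\section{Introduction}\label{sec:int}

Let $h:\R^2\to\R$ be a $C^2$ function with
\[
h(x+1,x'+1)=h(x,x'),\qquad h_{12}\le-\kappa<0,
\]
where subscripts denote partial derivatives. The Frenkel-Kontorova (FK) chain with energy function $h$ and {\em tilt} $F\ge0$ evolves by
\begin{equation}\label{tilt}
\dot x_n=f_n(\xbf):=-h_2(x_{n-1},x_n)-h_1(x_n,x_{n+1})+F,\qquad n\in\Z .
\end{equation}
We denote its flow by $\phi_F^t$.

For configurations $\xbf,\ybf\in\R^\Z$, the relations $\xbf\le\ybf$ and $\xbf\ll\ybf$ mean that $x_n\le y_n$, respectively $x_n<y_n$, for all $n$. The flow commutes with the translations $(T_{jk}\xbf)_n=x_{n-j}+k$, $j,k\in\Z$. A configuration whose translates are totally ordered is called {\em Birkhoff}. It has a {\em mean spacing} $\omega$, and
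\begin{equation}\label{birk}
|x_n-x_0-n\omega|\le1\quad\mbox{for all } n.
\end{equation}
An {\em invariant ordered circle} (IOC) is a closed set of configurations that is homeomorphic to $\R$ in product topology, totally ordered by $\ll$, and invariant under all translations and under $\phi^t_F$ for all $t\in\R$. Its elements are Birkhoff and have a common mean spacing.

We fix a rational $p/q$ in lowest terms, $q\ge1$, and put $S=T_{qp}^{-1}$, so that $(S\xbf)_n=x_{n+q}-p$. The fixed points of $S$ are the configurations of {\em type $(p,q)$}. An equilibrium of this type is {\em degenerate} if the Hessian of $\sum_{n=0}^{q-1}h(x_n,x_{n+1})$, as a function on such configurations, is singular there.

Each mean spacing $\omega$ has a {\em depinning force} $F_d(\omega)\ge0$ \cite{BM,QW}. Birkhoff equilibria of mean spacing $\omega$ exist for $F\le F_d(\omega)$. For larger $F$ the whole chain slides along an IOC $\ell_\omega$, with an {\em average velocity} $v(\omega,F)>0$. We set $v(\omega,F)=0$ for $F\le F_d(\omega)$.

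An {\em advancing discommensuration} from $\abf$ to $\bbf$, where $\abf\ll\bbf$ are equilibria of type $(p,q)$, is a configuration $\abf\le\xbf\le\bbf$ with $x_n-a_n\to0$ as $n\to-\infty$ and $x_n-b_n\to0$ as $n\to+\infty$. We call $\abf$ and $\bbf$ its lower and upper ends. We say that it is {\em steep} if $x_n-a_n=O(e^{\lambda n})$ as $n\to-\infty$ for some $\lambda>0$. A solution $\xbf(t)$, $t\in\R$, consisting of such discommensurations is {\em periodically sliding} with {\em speed} $c>0$ if
\begin{equation}\label{wave}
\xbf(t+q/c)=S\xbf(t).
\end{equation}
It then moves to the left by $c$ sites per unit time. If also $\dot\xbf\gg0$, we call it a {\em front} for short. The retreating case, in which the two ends are exchanged, reduces to the advancing one by the reflection $n\mapsto-n$. So all the results below have counterparts for $p/q-$.

Baesens, MacKay and Qin \cite{BMQ} proved that $F_d(p/q+)=\lim_{\omega\searrow p/q}F_d(\omega)$ exists and is at most $F_d(p/q)$. Their Theorem~B gives equilibrium discommensurations for $0<F\le F_d(p/q+)$. For $F_d(p/q+)<F<F_d(p/q)$ it gives an alternative: either there is a periodically sliding discommensuration, or there are both a degenerate equilibrium of type $(p,q)$ and a degenerate equilibrium discommensuration. Their fourth open question is whether the second possibility can be dropped, and their first asks which states the sliding solutions attract. They also showed by examples that sliding and equilibrium discommensurations can coexist on either side of $F_d(p/q+)$. So the existence of a single sliding discommensuration does not characterise the threshold. We shall see that the following object does.

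\begin{definition}
An IOC $\ell$ of mean spacing $p/q$ is a {\em uniformly sliding circle} of speed $c>0$ if $f\ge0$ and $\phi_F^{q/c}=S$ on $\ell$. It is a {\em train} if, in addition, it consists modulo $T_{01}$ of finitely many equilibria and the orbits of finitely many steep fronts.
\end{definition}

Our results are Theorems A to D below. The first three need no hypothesis on $h$ beyond those already made.

\begin{thmA}
There is a train for \eqref{tilt} if and only if
\[
F_d(p/q+)<F\le F_d(p/q).
\]
In particular, there are Birkhoff periodically sliding advancing discommensurations for every $F$ in this range. The train is unique, it is the limit of $\ell_\omega$ as $\omega\searrow p/q$, and its speed is
\begin{equation}\label{orowan}
c(F)=\lim_{\omega\searrow p/q}\frac{v(\omega,F)}{\omega-p/q}\ \ge\ q\,\bigl(F-F_d(p/q+)\bigr).
\end{equation}
For $0\le F\le F_d(p/q+)$ the limit in \eqref{orowan} exists and is zero.
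\end{thmA}

The equality in \eqref{orowan} is a form of Orowan's law, according to which the velocity of a crystal is the product of the density and the speed of its defects (see \cite{EIM}). The next theorem answers the question on attraction within the class of discommensurations.

\begin{thmB}
Let $\xbf(t)$ be a front of a train, from $\abf$ to $\bbf$. Let $\ubf$ be any advancing discommensuration from $\abf$ to $\bbf$, not necessarily Birkhoff. If $\abf$ is degenerate, assume that $\ubf$ is steep. Then there is $\tau\in\R$ such that
\[
\|\phi_F^t\ubf-\xbf(t+\tau)\|_\infty\to0\quad\mbox{as } t\to+\infty .
\]
\end{thmB}

Appendix~A shows that the steepness assumption cannot be omitted. Next we describe all uniformly sliding circles.

\begin{thmC}
For each $c>0$ there is exactly one tilt $F=\cF(c)\ge0$ for which \eqref{tilt} has a uniformly sliding circle of speed $c$, and this circle is unique. The function $\cF$ is continuous and nondecreasing, tends to $F_d(p/q+)$ as $c\searrow0$, and equals $F_d(p/q)$ for all large $c$. For $F_d(p/q+)<F\le F_d(p/q)$ we have $c(F)=\min\cF^{-1}(F)$.
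\end{thmC}

Thus $c(F)$ is strictly increasing and left-continuous on this range. At an interior point $F$ of the range, the speeds of the uniformly sliding circles fill the interval $[c(F),c(F+)]$. So the train is the only such circle for all but countably many $F$ in the range. At $F=F_d(p/q)$ the speeds fill a half-line. Our last theorem concerns the jumps of $c(F)$.

\begin{thmD}
{\rm(i)} If $h$ is $C^3$ and $F_d(p/q)>0$, then $\cF(c)>F_d(p/q+)$ for all $c>0$, and $c(F)\to0$ as $F\searrow F_d(p/q+)$.

{\rm(ii)} There is a real-analytic $h$ for which $c(F)$ has a jump at a tilt strictly between $F_d(0/1+)$ and $F_d(0/1)$.

{\rm(iii)} There is an $h$, of class $C^{2,\alpha}$ for every $\alpha<1$, for which $F_d(0/1+)<F_d(0/1)$ and $c(F)$ has a positive limit as $F\searrow F_d(0/1+)$.
\end{thmD}

{\noindent\bf Remark:} Apart from \cite{BMQ}, the closest results concern lattices whose equilibria have a prescribed structure. For bistable lattices see Mallet-Paret \cite{MP} and, in periodic media, Chen, Guo and Wu \cite{CGW}. For uniqueness in monostable lattices, including degenerate ones, see Chen, Fu and Guo \cite{CFG}. Al Haj, Forcadel and Monneau \cite{AFM} constructed bistable fronts as limits of hull functions, with speed a limit of $v/\omega$, and we use this idea. Al Haj and Monneau \cite{AM} found the speed as a function of tilt for mean spacing $0$, when the on-site force has one maximum and one minimum per period: it is continuous and ends in a vertical half-line. The couplings in \cite{AFM,AM} are more general than ours. On the other hand, we allow every $p/q$ and an arbitrary set of equilibria, possibly degenerate and infinite, and we identify the threshold with $F_d(p/q+)$. Trains are related to the propagating terraces of parabolic equations \cite{DGM}, whose fronts generally have different speeds.

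\medskip
We work with limits of IOCs, following \cite{QW,BMQ}, but keep track of the time that the flow takes to perform the translation $S$. The main tool for degenerate equilibria is Lemma~\ref{takeoff}. It says that a wave which crosses a periodic supersolution near a weakly stable equilibrium must leave it at an exponential rate and rise a definite distance above it. We also use the sub- and supersolutions of Fife and McLeod \cite{FM}, exponential weights as in Sattinger \cite{Sa}, and the sliding method \cite{BN}.

Section~\ref{sec:pre} collects known facts and some maximum principles. In Section~\ref{sec:usc} we construct uniformly sliding circles and study their equilibria. The theorems are proved in Section~\ref{sec:pf} and discussed in Section~\ref{sec:dis}. The two examples of Theorem~D are in the appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Gradient flow and depinning force}

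Our theorems involve only configurations with $|x_{n+1}-x_n-p/q|\le2$. After modifying $h$ outside a wider strip, as in \cite[Appendix E]{BMQ}, we may assume that its second derivatives are bounded. Then \eqref{tilt} defines a flow on the space $\cX$ of sequences with $\sum2^{-|n|}|x_n|<\infty$, depending continuously on $F$. On sets of configurations with bounded spacings, the topology of $\cX$ is the product topology.

We have $f(\xbf)-f(\ybf)=A(\xbf,\ybf)(\xbf-\ybf)$, where
\[
A(\xbf,\ybf)=\int_0^1Df(\ybf+r(\xbf-\ybf))\,dr
\]
is a symmetric tridiagonal matrix. Its entries are bounded in modulus by a constant $K$, and those next to the diagonal are at least $\kappa$. We use three standard consequences.

The first is the {\em comparison principle}: a subsolution ($\dot\xbf\le f(\xbf)$) that starts below a supersolution ($\dot\ybf\ge f(\ybf)$) stays below it. It suffices that both be locally bounded in $\cX$, with locally Lipschitz components satisfying the inequalities almost everywhere. This follows from Gronwall's inequality for $\sum2^{-|n|}(x_n-y_n)^+$.

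Secondly, suppose that $\dot w\ge Aw$ at the sites from $m$ to $n$ during $[t,t+s]$, and that $w\ge0$ at those sites and their neighbours. Successive integration gives
\begin{equation}\label{harnack}
w_n(t+s)\ge e^{-Ks}\frac{(\kappa s)^{|n-m|}}{|n-m|!}\,w_m(t).
\end{equation}
In particular, two ordered solutions defined for all $t\in\R$ coincide if they touch.

Thirdly,
\begin{equation}\label{touch}
x_n=y_n,\quad x_{n\pm1}\le y_{n\pm1},\quad f_n(\xbf)\ge f_n(\ybf)
\quad\Longrightarrow\quad x_{n\pm1}=y_{n\pm1}.
\end{equation}

We quote two results. The first is from \cite{BM} for rational $\omega$ and from \cite{QW} in general.

\begin{proposition}\label{hull}
If $0\le F\le F_d(\omega)$, there is a Birkhoff equilibrium of mean spacing $\omega$, which can be taken of type $(p,q)$ if $\omega=p/q$. If $F>F_d(\omega)$, there is a solution $x_n(t)=X(n\omega+vt)$ with $v=v(\omega,F)>0$, $X(\theta+1)=X(\theta)+1$ and $\dot\xbf\gg0$. Its orbit is an IOC $\ell_\omega$.
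\end{proposition}

Comparison with integer translates of these solutions gives the following. If $y_n(t)-n\omega-\nu t$ is bounded, then
\begin{equation}\label{vcomp}
\nu\le v(\omega,F)\mbox{ if $\ybf$ is a subsolution},\qquad
\nu\ge v(\omega,F)\mbox{ if $\ybf$ is a supersolution}.
\end{equation}
For example, there is no equilibrium of type $(p,q)$ for $F>F_d(p/q)$. Also $v(\omega,F)\ge F-C$, with $C$ uniform for bounded $\omega$. For the solution starting at $(n\omega)_{n\in\Z}$, the same comparison bounds $|x_0(t)-vt|$ by an absolute constant. So $v(\omega,\cdot)$ is a uniform limit of continuous functions. It is strictly increasing on $[F_d(\omega),\infty)$, because a sliding solution run at $1+\eps$ times its rate is a subsolution for the tilt $F+\eps\sup\dot x_n$.

\begin{definition}
Let $M$ be a nonempty closed set of equilibria of type $(p,q)$, totally ordered by $\ll$, with $T_{01}M=M$. A {\em gap} of $M$ is a pair of consecutive elements. We call $M$ a {\em ladder of speed $c\ge0$} if it has a gap and the ends of every gap are joined by a front of speed $c$ (if $c>0$) or by an equilibrium advancing discommensuration (if $c=0$).
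\end{definition}

The second quoted result consists of Theorem~A and case (i) of the proof of Theorem~B in \cite{BMQ}.

\begin{proposition}\label{pinned}
The limit $F_d(p/q+)$ exists and is at most $F_d(p/q)$. For $0<F\le F_d(p/q+)$ there is an IOC whose equilibria of type $(p,q)$ form a ladder of speed $0$.
\end{proposition}

From now on we abbreviate $F_+=F_d(p/q+)$ and $F_*=F_d(p/q)$.

\subsection{Maximum principles in a moving frame}

Given $c>0$, we write $T=q/c$ and $\xi=n+ct$. A function $w_n(t)$ is {\em $c$-periodic} if $w_{n+q}(t)=w_n(t+T)$. It then depends only on $\xi$ and on $n$ modulo $q$. So, if continuous, it attains its extrema on every strip $\rho\le\xi\le\rho'$.

A {\em wave} of speed $c$ is a solution satisfying \eqref{wave} and $\dot\xbf\gg0$. The difference between a wave and a configuration of type $(p,q)$ is $c$-periodic. A front approaches its two ends uniformly as $\xi\to\mp\infty$. If $\omega>p/q$ and $F>F_d(\omega)$, then the solution of Proposition~\ref{hull} is a wave of speed $c_\omega$, where
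\begin{equation}\label{comega}
c_\omega=\frac{v(\omega,F)}{\omega-p/q},\qquad
x_n(t)-np/q=(\omega-p/q)(n+c_\omega t)+O(1).
\end{equation}

Let $\abf$ be an equilibrium of type $(p,q)$ and $\lambda\in\R$. The operator $e^{-\lambda n}Df(\abf)e^{\lambda n}$ acts on $q$-periodic sequences. By the Perron-Frobenius theorem it has a simple leading eigenvalue $\mu_\abf(\lambda)$, with an eigenvector $\chi\gg0$. The function $\mu_\abf$ is smooth. It is even, because the matrices for $\lambda$ and $-\lambda$ are transposes of each other.

We say that $\abf$ has {\em index zero} if $\mu_\abf(0)\le0$. This means that the Hessian mentioned in the introduction has no negative eigenvalue, and then $\abf$ is degenerate exactly when $\mu_\abf(0)=0$. Since $\mu_\abf'(0)=0$, for an equilibrium of index zero and any $c>0$ the inequality
\begin{equation}\label{admiss}
\mu_\abf(\lambda)<c\lambda
\end{equation}
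holds for all small $\lambda>0$. If $\abf$ is non-degenerate, it holds for $\lambda=0$ too.

For $\lambda\ge0$ satisfying \eqref{admiss}, we call $\psi_n(t)=e^{\lambda(n+ct)}\chi_n$ a {\em weight} for $\abf$. By continuity there are $\gamma,\eta>0$ such that
\begin{equation}\label{weight}
\dot\psi_n-(A(\xbf,\ybf)\psi)_n\ge\gamma\psi_n
\end{equation}
whenever $\xbf$ and $\ybf$ are within $2\eta$ of $\abf$ at the sites $n-1,n,n+1$. We choose them so that \eqref{weight} remains true when $c$ is replaced, in the definition of $\psi$, by any $c'$ with $|c'-c|\le\eta$.

\begin{lemma}\label{halfline}
Let $t_0\le\infty$ and consider only times $t\le t_0$. Let $D=\{\xi\ge R\}$ and $D'=\{R-1\le\xi\le R\}$, or let $D=\{\xi\le-R\}$ and $D'=\{-R\le\xi\le-R+1\}$. Let $w$ be the difference of two solutions that are within $2\eta$ of $\abf$ on $D\cup D'$. If $w/\psi$ is bounded on $D$ and $w\ge0$ on $D'$, then $w\ge0$ on $D$.
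\end{lemma}
\begin{proof}
Suppose that $\inf_Dw/\psi=-m<0$. Then $W=w+m\psi$ is nonnegative on $D\cup D'$, and on $D$ we have
\[
\dot W_n\ge(AW)_n+\gamma m\psi_n\ge-KW_n+\gamma m\psi_n .
\]
Hence $r=W_n/\psi_n$ satisfies $\dot r\ge-(K+c\lambda)r+\gamma m$. Given a point of $D$, follow its site back for one unit of time, or until it reaches $D'$, where $r\ge m$. Integrating forwards from there bounds $r$ below by a positive constant independent of the point. This contradicts the definition of $m$.
\end{proof}

For $D=\{\xi\ge R\}$ the boundedness of $w/\psi$ is automatic.

\section{Uniformly sliding circles}\label{sec:usc}

We begin with the compactness argument of \cite{QW,BMQ}, in the form that we need.

\begin{lemma}\label{limit}
Let $\ell_k$ be IOCs for tilts $F_k\to F$, with mean spacings tending to $p/q$. Suppose that $f\ge0$ and $\phi_{F_k}^{q/c_k}=S$ on $\ell_k$, where $c_k\to c\in(0,\infty)$. Then a subsequence converges, in Hausdorff topology modulo $T_{01}$, to a uniformly sliding circle of speed $c$ for the tilt $F$.
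\end{lemma}
\begin{proof}
Parametrise $\ell_k$ by $s=\frac13\sum2^{-|n|}x_n$. Then $T_{01}$ acts as $s\mapsto s+1$, and $x_n$ is an increasing function of $s$ with Lipschitz constant $3\cdot2^{|n|}$. By \eqref{birk} and the Arzel\`a-Ascoli theorem, a subsequence of the parametrisations converges uniformly. The limit is an ordered curve of mean spacing $p/q$, still parametrised by $s$. Invariance under translations and under the flow in both time directions passes to the limit, and so do $f\ge0$ and $\phi_F^{q/c}=S$. The order is strict by \eqref{harnack}.
\end{proof}

Part (iii) of the next lemma is a version of a theorem in \cite[Section 3]{BMQ}.

\begin{lemma}\label{structure}
Let $\ell$ be a uniformly sliding circle of speed $c$ and let $E$ be its set of equilibria.

{\rm(i)} $E$ is nonempty and closed, its elements have type $(p,q)$, and each component of $\ell\setminus E$ is the orbit of a front of speed $c$.

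{\rm(ii)} $E=\ell$ if and only if $F=0$. So for $F>0$, $E$ is a ladder of speed $c$.

{\rm(iii)} Every $\abf\in E$ has index zero.

{\rm(iv)} If $\abf\in E$ and $\zbf$ is any equilibrium of type $(p,q)$, then $\zbf\ll\abf$, $\zbf=\abf$ or $\zbf\gg\abf$.
\end{lemma}
\begin{proof}
(i) Equilibria on $\ell$ are fixed by $\phi_F^T=S$. For any other solution on $\ell$, $\dot\xbf$ is a nonzero nonnegative solution of the linearised equation, so $\dot\xbf\gg0$ by \eqref{harnack}. The sequence $\xbf(t+kT)=S^k\xbf(t)$ is increasing in $k$, and bounded by \eqref{birk}. Its limits as $k\to\pm\infty$ are therefore equilibria on $\ell$, and $\xbf$ is a front between them.

(ii) Integrate over one turn of $\ell$. By translation invariance, $\int h_2(x_{-1},x_0)\,dx_0=\int h_2(x_0,x_1)\,dx_1$. Hence $\int f_0\,dx_0=F-\int dh(x_0,x_1)=F$. Since $f\ge0$ on $\ell$, the claim follows.

(iii) Take $\xbf\in\ell$ with $w=\abf-\xbf\gg0$, and put $A=A(\abf,\xbf)$. Then $Aw=-f(\xbf)\le0$. For $\zeta$ of finite support, the inequality $2\zeta_n\zeta_{n+1}\le\zeta_n^2w_{n+1}/w_n+\zeta_{n+1}^2w_n/w_{n+1}$ gives
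\[
\langle A\zeta,\zeta\rangle\le\sum_n\zeta_n^2(Aw)_n/w_n\le0 .
\]
Letting $\xbf\to\abf$ we obtain $\langle Df(\abf)\zeta,\zeta\rangle\le0$. Take for $\zeta$ the eigenvector $\chi$ with $\lambda=0$, cut off to a long interval. Then $\mu_\abf(0)\|\zeta\|_2^2\le O(1)$, so $\mu_\abf(0)\le0$.

(iv) If $\zbf\le\abf$, then $\zbf=\abf$ or $\zbf\ll\abf$ by \eqref{touch}. Otherwise $z_m>a_m$ and $z_{m+q}>a_{m+q}$ for some $m$. Suppose that $z_k\le a_k$ for some $k$ in between. Let $\xbf$ be the largest element of $\ell$ with $x_n\le z_n$ for $m\le n\le m+q$. Then $\xbf\le\abf$, so $\xbf$ touches $\zbf$ inside this interval but not at its ends. This contradicts \eqref{touch}. Hence $\zbf\gg\abf$.
\end{proof}

We construct uniformly sliding circles by prescribing the speed and solving for the tilt. For $\omega>p/q$ and $c>0$, let $F_\omega(c)>F_d(\omega)$ be the unique solution of
\[
v(\omega,F)=c\,(\omega-p/q).
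\]
It is increasing in $c$, and bounded as $\omega\searrow p/q$.

\begin{proposition}\label{diagram}
For each $c>0$ the limit $\cF(c)=\lim_{\omega\searrow p/q}F_\omega(c)$ exists. A uniformly sliding circle of speed $c$ exists for the tilt $\cF(c)$ and for no other. Moreover
\begin{equation}\label{bounds}
F_+\le\cF(c)\le\min\{F_*,\,F_++c/q\},
\end{equation}
\begin{equation}\label{finite}
v(\omega,F)\le8K(\omega-p/q)\quad\mbox{for } 0\le F\le F_*,\ \omega>p/q .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{limit}, each limit point of $F_\omega(c)$ is a tilt with a uniformly sliding circle of speed $c$. Conversely, let $\ell$ be such a circle for some tilt $F$. We show that $F_\omega(c)\to F$, which proves the first two assertions.

For $\xbf\in\ell$ write $\xbf(t)=\phi^t_F\xbf$ and define
\[
s(\xbf)=\frac1q\sum_{j=0}^{q-1}x_j(-j/c).
\]
Each term increases along $\ell$. So $s$ is a coordinate on $\ell$, and $x_0=H(s)$, where $H$ has Lipschitz constant $q$ and $H(s+1)=H(s)+1$. The map $\xbf\mapsto(x_{n+1}(-1/c))_{n\in\Z}$ preserves $\ell$. It increases $s$ by $(x_q(-T)-x_0)/q=p/q$. Therefore, with $s(t)=s(\xbf(t))$,
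\[
x_n(t)=H\bigl(s(t+n/c)+np/q\bigr).
\]
In this coordinate the flow is $\dot s=g(s)$, with $g\ge0$ continuous and $1$-periodic. Solutions of this scalar equation are unique. Indeed, a nonconstant solution meets a component of $\{g>0\}$. There it follows a front, which stays in that component for all time.

For $\eps>0$ let $s_\eps$ solve $\dot s_\eps=g(s_\eps)+\eps$, and put
\[
y_n(t)=H\bigl(s_\eps(t+n/c)+np/q\bigr).
\]
Fix $(n,t)$, and let $\xbf$ be the solution on $\ell$ with $s(t+n/c)=s_\eps(t+n/c)$. Then $y_n(t)=x_n(t)$, and $|\dot y_n(t)-\dot x_n(t)|\le q\eps$ if $\dot y_n(t)$ exists. Uniqueness for the scalar equation implies continuous dependence on $\eps$. So $|y_{n\pm1}(t)-x_{n\pm1}(t)|\to0$ as $\eps\to0$, uniformly in $(n,t)$. Hence $|\dot y_n-f_n(\ybf)|\le\delta_\eps$ almost everywhere, where $\delta_\eps\to0$.

Now $s_\eps(t)-\nu_\eps t$ is bounded, where $1/\nu_\eps=\int_0^1ds/(g+\eps)$. The number $\nu_\eps$ is continuous in $\eps$. It tends to $0$ with $\eps$, because either $g\equiv0$ or some component of $\{g>0\}$ takes infinite time to cross. Thus $\omega=p/q+\nu_\eps/c$ takes all values slightly above $p/q$, and $y_n(t)-n\omega-\nu_\eps t$ is bounded. Since $\ybf$ is a subsolution for the tilt $F+\delta_\eps$ and a supersolution for $F-\delta_\eps$, \eqref{vcomp} gives $|F_\omega(c)-F|\le\delta_\eps$, as required.

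Next, $\cF(c)\ge F_+$ because $F_\omega(c)>F_d(\omega)$, and $\cF(c)\le F_*$ by Lemma~\ref{structure}(i). For the remaining bound take $\omega=P/Q$ with $qP-pQ=1$ and $Q>0$, and consider the sliding solution at the tilt $F_\omega(c)$. The time average of $\sum_{n=0}^{Q-1}\dot x_n$ is $Qv=c/q$, and all the terms are positive. So at some instant $\dot x_n\le c/q$ for every $n$. The configuration at that instant is a stationary supersolution for the tilt $F_\omega(c)-c/q$. By \eqref{vcomp}, $F_\omega(c)-c/q\le F_d(\omega)$. Letting $Q\to\infty$ completes the proof of \eqref{bounds}.

For \eqref{finite} we may assume that $F_d(\omega)<F\le F_*$. Let $\abf$ be an equilibrium of type $(p,q)$. For any $C>0$, $a_n+Ce^{(n+8Kt)/2}$ is a supersolution, because $1+e^{1/2}+e^{-1/2}<4$. For large $C$ it lies above the solution in \eqref{comega} at $t=0$, and hence for $t\ge0$. Taking $n=-\lceil8Kt\rceil$ and $t\to\infty$ gives $c_\omega\le8K$.
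\end{proof}

The next two lemmas take the place of a non-degeneracy assumption.

\begin{lemma}\label{takeoff}
Let $\abf$ be an equilibrium of type $(p,q)$ and index zero, and let $c>0$. There are $\eta,\lambda,C>0$ with the following property. Let $\zbf$ have type $(p,q)$, with $f(\zbf)\le0$ and $\|\zbf-\abf\|_\infty\le\eta$. Let $\xbf$ be a wave of speed $c'$ with $|c'-c|\le\eta$, and put $\xi=n+c't$. Suppose that $x_n(t)-z_n$ is negative for all sufficiently negative $\xi$ and is positive somewhere. Then, after a time shift of $\xbf$,
\begin{equation}\label{eq:takeoff}
x_n(t)-z_n=\eta\ \mbox{ at a point with }\xi=0,\qquad
x_n(t)-z_n\le Ce^{\lambda\xi}\ \mbox{ for }\xi\le0 .
\end{equation}
\end{lemma}
\begin{proof}
Take $\lambda>0$ satisfying \eqref{admiss}, $\eta$ as in \eqref{weight}, and $\psi_n=e^{\lambda\xi}\chi_n$. Let $w_n=\max\{x_n-z_n,0\}$. Where $w_n>0$ we have
\[
\dot w_n=f_n(\xbf)\le f_n(\zbf+w)-f_n(\zbf)=(Aw)_n,\qquad A=A(\zbf+w,\zbf).
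\]
Suppose that $w/\psi$ has a maximum $m>0$ at $(n,t)$, relative to nearby times and to the two neighbouring sites, and that $w\le\eta$ at these three sites. Then $m\dot\psi_n=\dot w_n\le m(A\psi)_n$, contradicting \eqref{weight}.

If $w<\eta$ everywhere, then the $c'$-periodic function $w/\psi$ tends to $0$ as $\xi\to\pm\infty$, and so has such a maximum. Therefore $w$ reaches $\eta$. Shift time so that $0$ is the least $\xi$ at which it does. Then the maximum of $w/\psi$ over $\xi\le0$ must be attained in $-1\le\xi\le0$. This gives \eqref{eq:takeoff} with $C=\eta e^\lambda\max\chi/\min\chi$.
\end{proof}

\begin{lemma}\label{curve}
Let $\abf$ be an equilibrium of type $(p,q)$ and index zero.

{\rm(i)} There is a $C^1$ curve $\zbf(s)$ of configurations of type $(p,q)$, defined for small $|s|$, with $\zbf(0)=\abf$ and $\zbf'(s)\gg0$, such that for each $s$ either $f(\zbf(s))\ge0$ or $f(\zbf(s))\le0$. It is $C^2$ if $h$ is $C^3$.

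{\rm(ii)} If $\abf$ is the upper end of a front, then $\abf$ is not a limit of equilibria $\zbf\ll\abf$ of type $(p,q)$, and $f(\zbf(s))\ge0$ for all small $s<0$.
\end{lemma}
\begin{proof}
(i) Put $z_0=a_0+s$ and $z_q=z_0+p$. If $q=1$ we are done. Otherwise we solve $f_n(\zbf)=0$ for $1\le n\le q-1$. The Jacobian $B$ of this system at $\abf$ is the restriction of $Df(\abf)$ to these sites. For the eigenvector $\chi$ with $\lambda=0$, restricted to them, we have $B\chi\le0$, with strict inequality at site $1$. By the Perron-Frobenius theorem, $B$ is invertible and $-B^{-1}$ has positive entries. The implicit function theorem now gives the curve, with $\zbf'(0)\gg0$. Only one component of $f(\zbf(s))$ per period can be nonzero, so $f(\zbf(s))$ has a sign.

(ii) Suppose that $\zbf\ll\abf$ has type $(p,q)$, satisfies $f(\zbf)\le0$ and is very close to $\abf$. Then Lemma~\ref{takeoff} applies to the front, which must exceed $\zbf$ by $\eta$ somewhere. This is impossible, since the front lies below $\abf$. Both claims follow.
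\end{proof}

\section{Proofs of main results}\label{sec:pf}
\subsection{Preparation}

We prove three propositions: on attraction, on fronts of different speeds, and on fronts of equal speed.

\begin{proposition}\label{attract}
Let $\xbf$ be a steep front from $\abf$ to $\bbf$, both of index zero. Let $\ubf$ be an advancing discommensuration from $\abf$ to $\bbf$, and suppose that $\ubf$ is steep or $\abf$ is non-degenerate. Then $\|\phi^t_F\ubf-\xbf(t+\tau)\|_\infty\to0$ as $t\to+\infty$, for some $\tau\in\R$.
\end{proposition}
\begin{proof}
Let $c$ be the speed of $\xbf$. Choose $\lambda\ge0$ satisfying \eqref{admiss} such that
\begin{equation}\label{tails}
u_n-a_n=o(e^{\lambda n}),\qquad x_n(0)-a_n=o(e^{\lambda n})\qquad\mbox{as }n\to-\infty .
\end{equation}
If $\abf$ is non-degenerate, $\lambda=0$ will do; otherwise take $\lambda>0$ small. Let $\psi$ be a positive $c$-periodic $C^1$ function that equals this weight for $\abf$ on $\xi\le-1$, and equals a weight for $\bbf$ with positive exponent on $\xi\ge1$. Take $\gamma,\eta$ in \eqref{weight} valid for both weights. Let $L\ge1$ bound the ratios $\psi_{n\pm1}/\psi_n$, and put $\eta_1=\eta/L$.

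\medskip\noindent{\bf (a) Barriers.}
Choose $R_0\ge2$ so that, for $|\sigma|\le1$ and $|\xi|\ge R_0-1$, $x_n(t+\sigma)$ is within $\eta_1$ of the corresponding end state. For $t\ge0$ let
\[
\eps(t)=\delta e^{-\gamma t},\qquad\sigma(t)=\Lambda(\delta-\eps(t)),\qquad
\ybf^\pm(t)=\xbf(t\pm\sigma(t))\pm\eps(t)\psi(t),
\]
where $\Lambda,\delta>0$ and $\Lambda\delta\le1$. With $A=A(\ybf^\pm,\xbf(t\pm\sigma))$ we find
\[
\pm\bigl(\dot\ybf^\pm-f(\ybf^\pm)\bigr)
=\eps\,\bigl[\Lambda\gamma\,\dot\xbf(t\pm\sigma)+\dot\psi-\gamma\psi-A\psi\bigr].
\]
On $|\xi|\le R_0$, $\dot x_n(t\pm\sigma)$ has a positive lower bound. We fix $\Lambda$ so large that the bracket is nonnegative there. By \eqref{weight}, it is also nonnegative at every other point where $\eps\psi_n\le\eta_1$.

By Lemma~\ref{curve} there is $\zbf\ll\bbf$ of type $(p,q)$ with $f(\zbf)\ge0$ and $\|\bbf-\zbf\|_\infty\le\eta_1$. It can be taken as close to $\bbf$ as we wish. Choose $R\ge R_0$ with $x_n(t-1)>z_n$ for $\xi\ge R-1$. Then choose $0<\delta_0\le1/\Lambda$ such that $\delta_0\psi\le\eta_1$ on $\xi\le R$, and $x_n(t-1)-\delta_0\psi_n(t)>z_n$ on $|\xi-R|\le1$. For $\delta\le\delta_0$ define
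\[
\overline u_n=\min\{y_n^+,b_n\},\qquad
\underline u_n=\begin{cases}y^-_n,&\xi\le R,\\ \max\{y_n^-,z_n\},&\xi\ge R.\end{cases}
\]
Wherever $\overline u_n=y_n^+$ or $\underline u_n=y^-_n$, we have $\eps\psi_n\le\eta_1$. For $\xi\le R$ this is the choice of $\delta_0$, and for $\xi\ge R$ it follows from $y^+_n\le b_n$ or from $y_n^-\ge z_n$. The value $z_n$ is selected only where $\xi>R+1$, and there $\underline u_{n\pm1}\ge z_{n\pm1}$. Since $f_n$ is increasing in the neighbouring coordinates, $\overline\ubf$ is a supersolution and $\underline\ubf$ is a subsolution. So for any solution $\ybf(t)$ between $\abf$ and $\bbf$, and all $t\ge0$, we have:
\begin{itemize}
\item[(U)] if $\ybf(0)\le\xbf(0)+\delta\psi(0)$, then $\ybf(t)\le\xbf(t+\Lambda\delta)+\delta e^{-\gamma t}\psi(t)$;
\item[(L)] if $\ybf(0)\ge\xbf(0)-\delta\psi(0)$, and $y_n(0)\ge z_n$ for $n\ge R$, then $\ybf(t)\ge\xbf(t-\Lambda\delta)-\delta e^{-\gamma t}\psi(t)$, and $y_n(t)\ge z_n$ for $\xi\ge R$.
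\end{itemize}

\noindent{\bf (b) Trapping.}
Take $\delta=\delta_0$ and $k$ large. Then $S^{-k}\ubf$ satisfies the hypothesis of (U), by \eqref{tails} and because $\psi_n(0)\to\infty$ as $n\to+\infty$. Also $S^k\ubf$ satisfies that of (L). Indeed, $x_n(0)-\delta_0\psi_n(0)\le a_n$ for very negative $n$, while $S^k\ubf-\bbf\to0$ uniformly on right half-lines as $k\to\infty$. Hence there are $\tau_0,C,R_1$ such that $\ubf(t)=\phi_F^t\ubf$ satisfies, for $t\ge0$,
\begin{equation}\label{trap}
\begin{gathered}
\xbf(t-\tau_0)-Ce^{-\gamma t}\psi(t)\le\ubf(t)\le\xbf(t+\tau_0)+Ce^{-\gamma t}\psi(t),\\
z_n\le u_n(t)\le b_n\quad\mbox{for }\xi\ge R_1 .
\end{gathered}
\end{equation}

\noindent{\bf (c) A limit point.}
Let $\Omega$ be the set of limit points, as $j\to+\infty$, of the solutions $\ubf^j(t)=S^{-j}\ubf(t+jT)$, in the sense of locally uniform convergence in $(n,t)$. It is nonempty and compact. It is invariant under the maps $\ybf\mapsto S^{-j}\ybf(\cdot+jT)$, $j\in\Z$, which fix $\xbf$ and preserve $\xi$. By \eqref{trap}, its elements are solutions lying between $\xbf(\cdot-\tau_0)$ and $\xbf(\cdot+\tau_0)$ for all time.

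Take $\ybf\in\Omega$, and let $\tau$ be least with $\ybf\le\xbf(\cdot+\tau)$. Choose $R_2\ge2$ so that $\xbf(t\pm(\tau_0+1))$ are within $2\eta$ of the end states for $|\xi|\ge R_2-1$. Suppose that $\xbf(\cdot+\tau)-\ybf$ has a positive infimum on $|\xi|\le R_2$. Then $w=\xbf(\cdot+\tau')-\ybf$ is nonnegative there for some $\tau'\in(\tau-1,\tau)$. By \eqref{tails}, $w/\psi$ is bounded. So Lemma~\ref{halfline}, applied on both sides, gives $w\ge0$ everywhere, contrary to the choice of $\tau$.

The infimum is therefore zero. By invariance and compactness, some element of $\Omega$ touches $\xbf(\cdot+\tau)$ from below, and so equals it. Thus $\ubf^j(-\tau)\to\xbf(0)$ pointwise along a subsequence.

\medskip\noindent{\bf (d) Convergence.}
Let $0<\delta\le\delta_0$. For large $j$ in this subsequence, $\ubf^j(-\tau)$ satisfies the hypotheses of both (U) and (L). Outside a bounded set of sites independent of $j$, this follows from \eqref{tails}, \eqref{trap} and the growth of $\psi$. On that set it follows from pointwise convergence. Since $\dot\xbf$ is bounded and $\delta$ is arbitrary, we conclude that $u_n(t)-x_n(t+\tau)\to0$ uniformly on $\xi\le\rho$, for each $\rho$. The second line of \eqref{trap}, with $\zbf$ arbitrarily close to $\bbf$, makes the convergence uniform in $n$.
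\end{proof}

\begin{proposition}\label{slower}
Let $\ell$ be a uniformly sliding circle of speed $c$, with set of equilibria $E$. Let $M$ be a ladder of speed $c'\in[0,c)$ for the same tilt. Then $M\subset E$, and the lower end of a gap of $M$ is never the lower end of a steep front of $\ell$. In particular, $\ell$ is not a train.
\end{proposition}
\begin{proof}
Let $\xbf$ be a front of $\ell$ from $\abf$ to $\bbf$. Let $\ybf$ be the solution joining the ends $\abf',\bbf'$ of a gap of $M$, and suppose that
\[
\abf\le\abf'\ll\bbf\le\bbf'.
\]
Along $n=-\lceil(c+c')t/2\rceil$ we have $x_n(t+\tau)-b_n\to0$ and $y_n(t)-a'_n\to0$ as $t\to+\infty$. Hence
\begin{equation}\label{overtake}
\liminf_{t\to+\infty}\ \sup_n\,\bigl(x_n(t+\tau)-y_n(t)\bigr)>0\quad\mbox{for every }\tau .
\end{equation}

We first show that $\abf\ll\abf'$ is impossible. In that case choose $R>1$ so that $x_n(t)<a_n'$ for $\xi=n+ct\le-R$, and $\xbf$ is within $2\eta$ of $\bbf$ for $\xi\ge R-1$. Here $\eta$ belongs to a weight for $\bbf$. For $\xi\ge-R$ and $t<0$ we have $n+c't\ge-R+(c-c')|t|$. So $\ybf-\bbf'\to0$ uniformly on $\xi\ge-R$ as $t\to-\infty$. It follows that $\xbf\le\ybf$ on $\xi\le R$ for all sufficiently negative $t$. The same holds on $\xi\ge R$: directly if $\bbf\ll\bbf'$, and by Lemma~\ref{halfline} if $\bbf=\bbf'$. By comparison $\xbf\le\ybf$ for all time, contradicting \eqref{overtake}.

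Now suppose that $\zbf\in M\setminus E$. By Lemma~\ref{structure}(iv), $\abf\ll\zbf\ll\bbf$ for the ends of some front of $\ell$. By Lemma~\ref{curve}(ii), there is a largest $\abf'\in M$ with $\abf'\ll\bbf$. It is the lower end of a gap of $M$ whose upper end is at least $\bbf$. This is the situation just excluded, so $M\subset E$.

Finally, suppose that a gap of $M$ and a steep front $\xbf$ of $\ell$ have the same lower end $\abf'=\abf$. Then $\bbf\le\bbf'$, because $\bbf'\in E$. Put $u_n=a_n$ for $n<0$ and $u_n=\min\{y_n(0),b_n\}$ for $n\ge0$. Then $\phi_F^t\ubf\le\ybf(t)$ for $t\ge0$. But by Proposition~\ref{attract}, $\phi^t_F\ubf-\xbf(t+\tau)\to0$ uniformly for some $\tau$. This again contradicts \eqref{overtake}.
\end{proof}

\begin{proposition}\label{unique}
Two uniformly sliding circles $\ell,\ell'$ with the same tilt and the same speed coincide.
\end{proposition}
\begin{proof}
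By Lemma~\ref{structure}(iv), the union of their sets of equilibria is totally ordered by $\ll$. Let $\xbf$ be a front of one circle, from $\abf$ to $\bbf$, and $\ybf$ a front of the other, from $\abf'$ to $\bbf'$. In steps (a) to (c) we suppose that $\abf\le\abf'\ll\bbf\le\bbf'$. The functions $w^\tau=\ybf(\cdot+\tau)-\xbf$ are $c$-periodic and strictly increasing in $\tau$.

\medskip\noindent{\bf (a)} {\em If $w^\tau\ge0$ on a strip $\rho-1\le\xi\le\rho$, then $w^\tau\ge0$ on $\xi\ge\rho$.}

Take $R>\rho$ large. For every $\sigma\ge\tau$, if $w^\sigma\ge0$ on $\rho-1\le\xi\le R$, then $w^\sigma\ge0$ on $\xi\ge R$. This is immediate if $\bbf\ll\bbf'$, and follows from Lemma~\ref{halfline} if $\bbf=\bbf'$. The condition on $\rho-1\le\xi\le R$ holds for large $\sigma$. Take the least $\sigma\ge\tau$ for which it holds. If $\sigma>\tau$, then $w^\sigma>0$ on the given strip. Since $\dot w_n^\sigma\ge-Kw_n^\sigma$ for $\xi\ge\rho$, we get $w^\sigma>0$ on $\rho-1\le\xi\le R$. Then $\sigma$ could be decreased. So $\sigma=\tau$.

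\medskip\noindent{\bf (b)} {\em We have $\abf=\abf'$.}

Otherwise each $w^\tau$ is positive for very negative $\xi$, and so is nonnegative everywhere by (a). Letting $\tau\to-\infty$ gives $\xbf(t)\le\abf'$ for all $t$, contrary to $\abf'\ll\bbf$.

\medskip\noindent{\bf (c)} {\em If also $\bbf=\bbf'$, then $\ybf$ is a time shift of $\xbf$.}

Choose $\tau$ with $w_0^\tau(0)=0$, and suppose that $w=w^\tau$ is not identically zero. By \eqref{harnack} it takes both signs. Now (a) applies to $w$ and, with the roles of the fronts exchanged, to $-w$. So $w$ takes both signs on every strip of width one that lies far enough to the left.

We claim that this forces exponential decay. Let $\chi$ be the eigenvector for $\abf$ with $\lambda=0$, and put
\[
N(\rho)=\sup_{\xi\le\rho}|w_n(t)|/\chi_n,\qquad N=N(\rho+2q+1).
\]
Given $\eps>0$, take $\rho$ so negative that the matrix in $\dot w=Aw$ satisfies $A\chi\le\eps\chi$ on $\xi\le\rho+2q+1$, and that the sign changes just found occur throughout $\xi\le\rho$. Fix $(n,t)$ with $\xi\le\rho$, and fix a sign $\pm$. There is a point $(m,t')$ with $\xi-1\le m+ct'\le\xi$ and $\pm w_m(t')\le0$. By $c$-periodicity we may assume $T\le t-t'\le2T$, and then $n\le m\le n+2q$. For $n-1\le k\le m+1$ and $t'\le r\le t$, the function
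\[
W_k(r)=Ne^{\eps(r-t')}\chi_k\mp w_k(r)
\]
is nonnegative. It satisfies $\dot W\ge AW$ at the sites from $n$ to $m$, and $W_m(t')\ge N\chi_m$. By \eqref{harnack}, $W_n(t)\ge2\beta N\chi_n$, with $\beta\in(0,1/2)$ independent of $\eps$, $\rho$ and $(n,t)$. Thus $\pm w_n(t)/\chi_n\le(e^{2\eps T}-2\beta)N$. Taking $\eps$ small, we obtain
\[
N(\rho)\le(1-\beta)N(\rho+2q+1)
\]
for all sufficiently negative $\rho$. This proves the claim.

For $\sigma>\tau$ close to $\tau$, the function $w^\sigma$ also takes both signs, so it too decays exponentially as $\xi\to-\infty$. Hence so does $w^\sigma-w^\tau=\ybf(\cdot+\sigma)-\ybf(\cdot+\tau)$. Summing its time shifts by negative multiples of $\sigma-\tau$ shows that $\ybf$ is steep. Then $\xbf=\ybf(\cdot+\tau)-w^\tau$ is steep as well. By Proposition~\ref{attract}, $\|\ybf(t)-\xbf(t+\tau')\|_\infty\to0$ for some $\tau'$. This norm is $T$-periodic in $t$, so it vanishes. This proves (c).

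\medskip\noindent{\bf (d)} {\em Conclusion.}

Associate with each front of either circle the interval $(a_0,b_0)$ given by its ends. The intervals of one circle are disjoint. So each interval is contained in one that is maximal, under inclusion, among the intervals of both circles. Let $(a_0,b_0)$ be maximal, and say that it comes from $\ell$. If $b_0$ were inside an interval $(a_0',b_0')$ of $\ell'$, maximality would give $a_0<a_0'$, contrary to (b). Hence $\bbf\in\ell'$. By Lemma~\ref{curve}(ii), $\bbf$ is the upper end of a front of $\ell'$. The lower end of this front is at least $\abf$, by maximality. By (b) and (c), the two fronts have the same orbit.

So every maximal interval belongs to both circles. By disjointness there are no other intervals, and $\ell,\ell'$ have the same fronts. Their remaining points are equilibria, and two of these with the same $0$th coordinate are equal by Lemma~\ref{structure}(iv).
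\end{proof}

\subsection{Proof of Theorem A}

\noindent{\bf (a) Necessity and uniqueness.}
Suppose that there is a train. It contains an equilibrium of type $(p,q)$, so $F\le F_*$. It contains a front, so $F>0$ by Lemma~\ref{structure}(ii). By Proposition~\ref{slower} there is no ladder of speed $0$, so $F>F_+$ by Proposition~\ref{pinned}. Proposition~\ref{slower} also shows that
\begin{equation}\label{minimal}
\mbox{no uniformly sliding circle for the same tilt is slower than a train.}
\end{equation}
Thus two trains for the same tilt have equal speeds, and they coincide by Proposition~\ref{unique}.

\medskip\noindent{\bf (b) Limits with positive speed are trains.}
Let $0\le F\le F_*$ and $c_\omega=v(\omega,F)/(\omega-p/q)$. By \eqref{finite}, $0\le c_\omega\le8K$. Suppose that $c_{\omega_k}\to c>0$ for a sequence $\omega_k\searrow p/q$. By Lemma~\ref{limit}, a subsequence of $\ell_{\omega_k}$ converges to a uniformly sliding circle $\ell$ of speed $c$. We show that $\ell$ is a train.

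Let $\abf$ belong to its set $E$ of equilibria. It has index zero, so Lemma~\ref{takeoff} provides constants $\eta,\lambda,C$. Take any $\zbf\in E$ with $\|\zbf-\abf\|_\infty<\eta$. By \eqref{comega}, the lemma applies to $\zbf$ and the wave on $\ell_{\omega_k}$, for large $k$. So suitable time shifts of these waves satisfy \eqref{eq:takeoff}, and we may take the point of equality to have $0\le n<q$. A subsequence converges to a solution $\xbf$ on $\ell$ that satisfies \eqref{eq:takeoff} with $c'=c$. Since $\zbf\in\ell$, we have $\xbf(t)\gg\zbf$. Hence $\xbf$ is a steep front with lower end $\zbf$, and it exceeds $\zbf$ by $\eta$ somewhere.

Taking $\zbf=\abf$, we see that $\abf$ is the lower end of a steep front. The case $\zbf\ll\abf$ cannot occur, because the front would then lie below $\abf$. So $\abf$ is isolated in $E$. Since $E$ is compact modulo $T_{01}$, it is finite modulo $T_{01}$, and $\ell$ is a train.

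\medskip\noindent{\bf (c) Existence and speed.}
If $F\le F_+$, then (a) and (b) show that $c_\omega\to0$. Now let $F_+<F\le F_*$ and $0<c<q(F-F_+)$. By \eqref{bounds}, $\cF(c)<F$. So for $\omega$ close to $p/q$ we have $F_\omega(c)<F$, that is, $c_\omega>c$. Thus every limit point of $c_\omega$ lies in $[q(F-F_+),8K]$. By (b), every sequence $\omega_k\searrow p/q$ has a subsequence along which $\ell_{\omega_k}$ converges to a train and $c_{\omega_k}$ converges to its speed. By (a) the limits do not depend on the sequence. \qed

\subsection{Proof of Theorem B}

The fronts of a train are steep, and their ends have index zero by Lemma~\ref{structure}(iii). So Proposition~\ref{attract} applies. \qed

\subsection{Proof of Theorem C}

Proposition~\ref{diagram} gives the existence of the circle and the uniqueness of the tilt. Proposition~\ref{unique} gives the uniqueness of the circle. The function $\cF$ is nondecreasing because each $F_\omega$ is increasing. If $c_k\to c>0$, then by Lemma~\ref{limit} every limit point of the bounded sequence $\cF(c_k)$ is a tilt with a uniformly sliding circle of speed $c$. So it equals $\cF(c)$, and $\cF$ is continuous. By \eqref{bounds}, $\cF(c)\to F_+$ as $c\searrow0$. For $c\ge8K$, \eqref{finite} gives $F_\omega(c)\ge F_*$, and hence $\cF(c)=F_*$. The last assertion is \eqref{minimal}. \qed

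\subsection{Proof of Theorem D}

Parts (ii) and (iii) are proved in Appendices A and B. For (i) it suffices to show that $\cF(c)>F_+$ for all $c>0$, because $c(F)\le c$ for $F_+<F\le\cF(c)$. So suppose that there is a uniformly sliding circle $\ell$ of speed $c$ for the tilt $F=F_+$.

If $F_+=0$, then $\ell$ consists of equilibria of type $(p,q)$, by Lemma~\ref{structure}. Any configuration of type $(p,q)$ is touched from below by one of them. At the touching site it has $f_n>0$ for every positive tilt. So $F_*=0$, contrary to hypothesis.

Hence $F_+>0$, and Proposition~\ref{pinned} gives a ladder of speed $0$. Take one of its gaps, with lower end $\abf$ and equilibrium discommensuration $\ybf$. By \eqref{touch}, $\ybf\gg\abf$. By Proposition~\ref{slower}, $\abf$ lies on $\ell$ and is not the lower end of a steep front of $\ell$. Let $\zbf(s)$ be the curve of Lemma~\ref{curve} through $\abf$.

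We claim that $f(\zbf(s))\ge0$ for all small $s>0$. If not, there are $\zbf^k=\zbf(s_k)$, $s_k\searrow0$, that satisfy $f(\zbf^k)\le0$ and are not equilibria. Let $\abf^k$ be the largest equilibrium on $\ell$ with $\abf^k\le\zbf^k$. By \eqref{touch}, $\abf^k\ll\zbf^k$. So $\abf^k$ is the lower end of a front of $\ell$ whose upper end exceeds $\zbf^k$ somewhere. Apply Lemma~\ref{takeoff} to this front and $\zbf^k$, and pass to a limit as $k\to\infty$. We obtain a solution on $\ell$ that satisfies \eqref{eq:takeoff} with $\zbf=\abf$. It is a steep front with lower end $\abf$. This contradiction proves the claim.

For all sufficiently negative $n$ we can write $y_n=z_n(\theta_n)$, where $\theta_n>0$ and $\theta_n\to0$ as $n\to-\infty$. Put $d_n=\theta_{n+1}-\theta_n$ and
\[
k_n(r,s)=-h_{12}\bigl(z_n(r),z_{n+1}(s)\bigr)\,z_n'(r)\,z_{n+1}'(s),
\]
\[
I_n=\int_{\theta_n}^{\theta_{n+1}}k_n(r,\theta_{n+1})\,dr,\qquad
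J_n=\int_{\theta_n}^{\theta_{n+1}}k_n(\theta_n,s)\,ds .
\]
The functions $k_n$ are $q$-periodic in $n$ and lie between positive constants. They are Lipschitz because $h$ is $C^3$. Both $I_n$ and $J_n$ have the sign of $d_n$. Since $f(\ybf)=0$, the claim gives
\[
J_n-I_{n-1}=z_n'(\theta_n)\bigl(f_n(\ybf)-f_n(\zbf(\theta_n))\bigr)\le0 .
\]
There is a very negative $m$ with $d_m>0$, and the inequality then gives $d_n>0$ for all $n\le m$. For these $n$ the Lipschitz property gives $I_n\le e^{Cd_n}J_n$. Therefore
\[
0<J_m\le J_n\exp\Bigl(C\sum_{j=n}^{m-1}d_j\Bigr)\le e^{C\theta_m}J_n\quad\mbox{for all }n<m .
\]
But $J_n\to0$ as $n\to-\infty$, a contradiction. \qed

\section{Discussion}\label{sec:dis}

For spatially periodic states, pinning and sliding exclude each other, and the sliding solution is unique and attracting \cite{BM}. Theorems A and B give the same picture for discommensurations, provided that one considers a family of them spanning a whole period. Indeed, by Theorem~A and Propositions \ref{pinned} and \ref{slower}, for $0<F\le F_d(p/q)$ exactly one of the following holds: there is a ladder of speed $0$, or there is a train. This is consistent with the examples of coexistence in \cite{BMQ}, which concern individual discommensurations.

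The third open question of \cite{BMQ} asks whether, for $F>F_d(p/q)$, there are IOCs of type $p/q\pm$. These would be IOCs of mean spacing $p/q$ on which $S$ is not the identity. There are none. For such $F$, an IOC of mean spacing $p/q$ contains no equilibrium, by \eqref{vcomp}. So it is a single orbit $\xbf(t)$, unbounded in both time directions, and $S\xbf(0)=\xbf(\tau)$ for some $\tau$. The sequence $S^k\xbf(0)=\xbf(k\tau)$ is bounded by \eqref{birk}. Hence $\tau=0$.

We leave two questions open.
\begin{enumerate}
\item Theorem D(i) gives no rate. Is $c(F)=O\bigl(\sqrt{F-F_d(p/q+)}\bigr)$ for every $C^3$ energy function? This is the scaling found by Carpio and Bonilla \cite{CB} when a pinned bistable front disappears in a saddle-node bifurcation.
\item Theorem B concerns initial states between two consecutive equilibria of a train. How do the distances between the fronts evolve when an initial state spans several of them?
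\end{enumerate}

\section*{Appendix A: A jump of the speed above the threshold}

In both appendices $p/q=0/1$. We choose the sliding solution first and then define the potential.

Let $g\ge0$ be a smooth $1$-periodic function that vanishes exactly on $\Z$. Let $G$ be the time-$T$ map of $\dot s=g(s)$. Since $G$ fixes $0$ and $1$, we have $\int_0^1(G+G^{-1})\,ds=1$. So with $F=\int_0^1g\,ds$, the formula
\[
V'(s)=F-g(s)+G(s)+G^{-1}(s)-2s \tag{A.1}
\]
defines a periodic potential $V$. Take $h(x,x')=\frac12(x'-x)^2+V(x)$, so that
\[
f_n(\xbf)=x_{n+1}-2x_n+x_{n-1}-V'(x_n)+F .
\]
If $x_n=G^n(s)$ for all $n$, then $f_n(\xbf)=g(x_n)$. Hence
\[
\ell=\{(G^n(s))_{n\in\Z}\,|\,s\in\R\}
\]
is a uniformly sliding circle of speed $1/T$, and $F=\cF(1/T)$. Equilibria of type $(0,1)$ are the solutions of $V'(s)=F$, so $F_d(0/1)=\max V'$. Thus $F<F_d(0/1)$ provided that
\[
G(s)+G^{-1}(s)-2s>g(s)\quad\mbox{for some } s. \tag{A.2}
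\]

Now take $g(s)=\sin^2\pi s$. Then $h$ is real-analytic and $F=1/2$. At $s=1/6$ the left side of (A.2) tends to $2/3$ as $T\to\infty$, while the right side is $1/4$. Fix $T$ so that (A.2) holds. By Theorem~D(i), $F_d(0/1+)<F<F_d(0/1)$. The front of $\ell$ from $0$ to $1$ is
\[
x_n(t)=\frac12+\frac1\pi\arctan\bigl(\pi(t+nT)\bigr).
\]
It is not steep, so $\ell$ is not the train. By Theorem~C, $c(F)<1/T\le c(F+)$. This proves Theorem~D(ii).

By Proposition~\ref{slower}, the equilibria of the train lie on $\ell$. So the train also has a front from $0$ to $1$. It does not attract the faster front displayed above. Hence steepness cannot be omitted from Theorem~B.

\section*{Appendix B: A discontinuous depinning transition}

We start from the construction of Appendix~A. We then change $h$ above the graph of $G$ so as to create an equilibrium discommensuration.

Let $N$ be a large integer and put
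\[
m_n=|n|+N,\qquad d_n=\frac{1}{Z\,m_n\log^2m_n},\qquad y_n=\sum_{k<n}d_k,
\]
where $Z$ is chosen so that $\sum_{n\in\Z}d_n=1$. Then $y_n$ increases from $0$ to $1$. For $N$ large, $|d_n-d_{n-1}|\le3d_n/m_n$, and the intervals $U_n=[y_n-d_n/4,\,y_n+d_n/4]$ are disjoint and contained in $(0,1)$. Fix a smooth function $B$ supported in $[-\frac14,\frac14]^2$ with $\nabla B(0,0)=(1,0)$. We also require $N\ge8\|B_{12}\|_\infty$, and from now on $N$ is fixed.

Let $g_0(s)=\exp(-1/\sin^2\pi s)$, extended by $0$ on $\Z$. For $0<\eps\le\sigma\le1$ apply the construction of Appendix~A with $g=\eps g_0$ and $T=\sigma/\eps$. Then $G$ is the time-$\sigma$ map of $g_0$. Since $g_0$ is Lipschitz, $|G^{\pm1}(s)-s|\le C\sigma g_0(s)$. By (A.1), $|F-V'(s)|$ obeys a bound of the same form.

The points of $U_n$ are within $O(1/\log m_n)$ of $\Z$. So $\sup_{U_n}g_0$ decays faster than any power of $m_n$. We can therefore fix $\sigma$ so small that, for all $\eps\le\sigma$ and all $n$,
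\[
G(s)-s<d_n/2,\qquad|F-V'(s)|\le d_n/m_n\qquad\mbox{for }s\in U_n .
\]
A nonconstant orbit of $G$ is a bounded sequence indexed by $\Z$, so it is not concave. Thus $G(s)+G^{-1}(s)-2s$ is positive somewhere, and we can fix $\eps$ so small that (A.2) holds.

The forces $r_n=f_n(\ybf)=d_n-d_{n-1}+F-V'(y_n)$ satisfy $|r_n|\le4d_n/m_n$. Define
\[
\beta_n(x,x')=r_nd_n\,B\Bigl(\frac{x-y_n}{d_n},\frac{x'-y_{n+1}}{d_n}\Bigr),\qquad
\tilde h(x,x')=h(x,x')+\sum_{n,k\in\Z}\beta_n(x-k,x'-k).
\]
The terms of the sum have disjoint supports, and
\[
\|\beta_n\|_{C^2}\le C/m_n,\qquad\|D^3\beta_n\|_\infty\le C/(m_nd_n).
\]
So the $\alpha$-H\"older seminorm of $D^2\beta_n$ is at most $C/(m_nd_n^\alpha)$. This is bounded in $n$ for each $\alpha<1$. Hence $\tilde h$ is $C^{2,\alpha}$ for all $\alpha<1$. It has the required periodicity, and $\tilde h_{12}\le-1/2$ by the choice of $N$.

On the support of $\beta_n$ we have $x'-x\ge d_n/2>G(x)-x\ge0$. So $\tilde h$ and $h$ have the same first derivatives on the graph of $G$ and on the diagonal. For $\tilde h$, therefore, $\ell$ is still a uniformly sliding circle of speed $1/T$ at the tilt $F$, and still $F<F_d(0/1)$. By \eqref{bounds}, $F\ge F_d(0/1+)$.

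On the other hand $\nabla\beta_n(y_n,y_{n+1})=(r_n,0)$, so $\ybf$ is an equilibrium for $\tilde h$ at the tilt $F$. The constant integer configurations thus form a ladder of speed $0$. By Proposition~\ref{slower} there is no train at this tilt, so $F\le F_d(0/1+)$ by Theorem~A.

We conclude that $\cF(1/T)=F_d(0/1+)<F_d(0/1)$. By Theorem~C, $c(F')>1/T$ whenever $F_d(0/1+)<F'\le F_d(0/1)$. This proves Theorem~D(iii).

\end{document}
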